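\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\Tk}{T_{\mathrm{comp}}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pf}{\smallskip\noindent\emph{Proof. }}
\newcommand{\eop}{\hfill$\square$\medskip}

\title{Hexagonal core--shell nanowire and other Blume--Capel magnets with half-integer spins: rigorous mean-field results for all crystal fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The hexagonal Ising nanowire with a spin-5/2 core and a spin-3/2 shell was found numerically, in the mean-field approximation (MFA), to order through a second-order transition when the crystal fields are non-negative. We prove that the zero-field order--disorder transition of the MFA is unique and of second order for crystal fields of any sign and size, for any mixture of half-integer spins, and for any lattice and couplings. The main step is an inequality: the susceptibility of a single half-integer Blume--Capel spin is largest in zero field. It also makes the mean-field critical temperature an upper bound for the exact one. For the nanowire with non-negative crystal fields, a necessary and sufficient condition for compensation is obtained, and the compensation temperature is shown to be unique and is located to within 5\%. In a field $h\neq0$, no equilibrium state is compensated and, for almost all couplings, there is no second-order line. The zero-field compensation point continues instead as a first-order line.

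\medskip\noindent\textbf{Key words:} Blume--Capel model, half-integer spin, mean-field theory, tricritical point, compensation temperature, core--shell nanowire
\end{abstract}

\section{Introduction}

Integer and half-integer spins respond differently to a strong negative crystal field. The former are driven into a non-magnetic state, while the latter keep a doublet $\pm1/2$. Tricritical points are therefore expected in the Blume--Capel (BC) model only for integer spins. This argument says nothing about intermediate crystal fields, where many spin states compete, and so the question has been examined one model at a time.

The uniform spin-$S$ ferromagnet was solved in the mean-field approximation (MFA) by Plascak, Moreira and S\'a Barreto~\cite{Plascak}. For half-integer $S$, they found a second-order line extending over all crystal fields, with first-order lines confined to the ordered phase. The case $S=3/2$ was further studied by finite-size scaling~\cite{Xavier} and by series expansions~\cite{Butera}. The two-sublattice mixture of spin-3/2 and spin-5/2 was treated in the MFA by Wei and Miao~\cite{Wei}, who found no tricritical line. The mixtures $(3/2,5/2)$ and $(3/2,7/2)$ were considered on the Bethe lattice~\cite{Albayrak,Kake}.

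Core--shell wires and tubes with spins 3/2 and 5/2 were simulated in~\cite{Alzate,Nmaila}. The hexagonal wire was studied in the MFA by Karimou, Yessoufou and Albayrak~\cite{KYA}, whose work is our starting point. From numerical solutions at selected parameters, they reported only second-order transitions for $h=0$ and non-negative crystal fields, first- and second-order transitions for $h\neq0$, and compensation temperatures for all $h$.

Rigorous work on the BC model has mostly concerned spin-1, including its tricritical point~\cite{GKP}, Lee--Yang property~\cite{Kozitsky} and Ursell functions~\cite{Yu}. The usual proofs that a mean-field transition is continuous rest on the Lee--Yang property~\cite{Griffiths} or on concavity of the single-spin magnetization curve~\cite{EMN}. Both fail for $S\geqslant3/2$ at large negative crystal field, where this curve becomes a staircase.

To our knowledge, it has not been proved for general half-integer spin that the transition stays continuous, even in the uniform ferromagnet. In this work, we prove it for all half-integer mixtures and all couplings, using a substitute for concavity that holds at every crystal field. We then settle when the nanowire with non-negative crystal fields is compensated, and correct the picture given in~\cite{KYA} for $h\neq0$. No numerical solution or simulation is used.

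Section 2 introduces the model and derives the single-spin inequalities. Section 3 applies them to the magnetizations and phase diagrams. Section 4 summarizes the results and compares them with earlier ones.

\section{The model and method}

We set $k_B=1$, $\beta=1/T$, and consider the Hamiltonian
\begin{equation}\label{H}
H=-\frac12\sum_{i\neq j}J_{ij}S_iS_j-\sum_iD_iS_i^2-\sum_ih_iS_i ,
\end{equation}
with real parameters and $J_{ij}=J_{ji}$. Each spin takes the values $-S,-S+1,\dots,S$, where $S\in\{1/2,3/2,\dots\}$ may depend on the site.

In the nanowire of~\cite{KYA}, each layer has one spin-5/2 inside a ring of six spins 3/2. A core spin has two core neighbors, with coupling $J_c\geqslant0$, and six shell neighbors, with coupling $J_{cs}=-J<0$. A shell spin has four shell neighbors, with coupling $J_s\geqslant0$. The crystal fields are $D_c$ and $D_s$, the field $h$ is uniform, and the ends are joined periodically.

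For a single spin, define
\begin{equation}
Z(t,\delta)=\sum_{n=-S}^{S}\re^{\delta n^2+tn},\qquad f=\partial_t\ln Z,\qquad v(\delta)=f'(0,\delta),\qquad \chi(T)=\beta v(\beta D).
\end{equation}
Primes on $f$ denote $t$-derivatives, and $\av{\cdot}_t$ is the average with these weights. Thus $f$ is the mean of $n$, $f'>0$ is its variance, and $\chi$ is the zero-field susceptibility.

The Gibbs--Bogoliubov inequality is used with $H_0=-\sum_i(\lambda_iS_i+D_iS_i^2)$. Put $m_i=f_i(\beta\lambda_i,\beta D_i)$ and $w_i(m_i)=\lambda_im_i-T\ln Z_i$. Then $w_i$ is even, $w_i'=\lambda_i$ and $w_i''=T/f_i'$. The variational free energy is
\begin{equation}\label{Phi}
\Phi(m)=\sum_i\nu_i\,[w_i(m_i)-h_im_i]-\tfrac12\,m\cdot\mathcal Jm .
\end{equation}
For a finite lattice, $\nu_i=1$ and $\mathcal J=(J_{ij})$. The same form holds for finitely many sublattices with multiplicities $\nu_i>0$. We assume only that the symmetric matrix $\mathcal J$ has a positive eigenvalue, which is automatic if it is non-zero with zero diagonal.

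An \emph{equilibrium state} is a global minimum of $\Phi$. Since $w_i'\to\pm\infty$ as $m_i\to\pm S$, it is an interior point and solves the mean-field equations $\nabla\Phi=0$.

For one layer of the nanowire, with total moment $M=M_c+6M_s$,
\begin{equation}\label{wire}
\Phi=w_c(M_c)+6w_s(M_s)-J_cM_c^2-12J_sM_s^2+6JM_cM_s-hM .
\end{equation}
Its stationarity conditions are the equations solved in~\cite{KYA},
\begin{equation}\label{mf}
w_c'(M_c)=2J_cM_c-6JM_s+h,\qquad w_s'(M_s)=4J_sM_s-JM_c+h .
\end{equation}
Non-uniform trial fields cannot lower the minimum. Indeed, the site-dependent functional is the sum of $\Phi(m_i,m_j)/6$ over core--shell bonds, plus $J_c(m_i-m_j)^2/2$ for each core bond and $J_s(m_i-m_j)^2/2$ for each shell bond.

Three properties of a single spin are needed. We repeatedly use Chebyshev's inequality: two increasing functions of one random variable have non-negative covariance. The covariance is positive if both increase strictly and the variable is not constant.

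\paragraph{Property A.} \emph{For every half-integer $S$ and every real $\delta$,}
\begin{equation}\label{A}
f'(t,\delta)<v(\delta)\quad\text{for }t\neq0,\qquad\qquad \kappa:=f'''(0,\delta)<0 .
\end{equation}

The proof uses duplicate variables, as in~\cite{Lebowitz,EMN}, and splits them by parity. Such a splitting was applied to Gaussian weights on an infinite lattice by Regev and Stephens-Davidowitz~\cite{Regev}. Here the range is finite, so the two new variables remain dependent after the splitting.

\pf For $S=1/2$ one has $f=\frac12\tanh(t/2)$, and the claim is clear. Let $S\geqslant3/2$. Take independent copies $n,n'$ and put $p=n+n'$, $q=n-n'$. The pair $(p,q)$ runs over the integer pairs with $p+q$ odd and $|p|+|q|\leqslant2S$. Its weight is $\exp[\delta(p^2+q^2)/2+tp]$, and $2f'=\av{q^2}_t$.

Given $p$, the variable $q$ takes the values $-L,-L+2,\dots,L$, where $L=2S-|p|$, with weights $\re^{\delta q^2/2}$. Let $\varphi(L)$ be the mean of $q^2$ for these weights. Then
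\begin{equation}\label{phi}
\varphi(L+2)>\varphi(L),
\end{equation}
because the two added values have a larger square than all the others.

Let $A_t$ and $B_t$ be the means of $q^2$ given that $q$ is odd and even, respectively, and write $A=A_0$, $B=B_0$. Within either class the parity of $p$ is fixed, so $\varphi(2S-|p|)$ decreases strictly with $|p|$. The field multiplies the weight of $|p|$ by the increasing function $\cosh tp$. The odd class contains both $|p|=0$ and $|p|=2$. Chebyshev's inequality therefore gives
\begin{equation}\label{AB}
B_t\leqslant B,\qquad A_t<A\quad(t\neq0),\qquad A-A_t=ct^2+O(t^4),
\end{equation}
where $c=-\frac12\mathrm{Cov}_0[\varphi(2S-|p|),p^2\mid q\text{ odd}]>0$.

Next, divide the values of $n$ into two sets by the parity of $n-1/2$. The variable $q$ is odd when $n$ and $n'$ lie in different sets. The probability $\omega_t$ of this event has the form $2P(1-P)$, so $\omega_t\leqslant1/2$. Because $n$ is a half-integer, the reflection $n\to-n$ exchanges the two sets. At $t=0$ they thus have equal probabilities, opposite means $\pm\mu$ and a common variance $\sigma^2$. Hence
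\begin{equation}\label{par}
\omega_0=\tfrac12,\qquad A=2\sigma^2+4\mu^2\geqslant2\sigma^2=B,\qquad A+B=4v .
\end{equation}
It follows that
\[
2f'=\omega_tA_t+(1-\omega_t)B_t\leqslant B+\omega_t(A-B)-\omega_t(A-A_t)\leqslant2v-\omega_t(A-A_t).
\]
Both claims now follow from (\ref{AB}).\eop

\paragraph{Property B.} \emph{For every half-integer $S$ and every real $D$, one has $\rd\chi/\rd T<0$.}

\pf With $\delta=\beta D$, one has $\rd\chi/\rd\beta=v+\delta\,\mathrm{Var}_0(n^2)$. This is positive if $\delta\geqslant0$ or $S=1/2$. Let $\delta=-a<0$ and $S\geqslant3/2$.

At $t=0$, the symmetry $n'\to-n'$ exchanges $p$ with $q$, and so exchanges the two classes. By (\ref{phi}), $p^2$ and $q^2$ have non-positive covariance within a class. Therefore
\[
2\,\mathrm{Var}_0(n^2)=\av{p^2q^2}_0=\av{p^2q^2\mid q\text{ odd}}_0\leqslant\av{p^2\mid p\text{ even}}_0\,\av{q^2\mid q\text{ odd}}_0=BA ,
\]
and (\ref{par}) gives
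\begin{equation}\label{harm}
\frac{\rd\chi}{\rd\beta}=\frac{\rd(av)}{\rd a}\geqslant\frac{AB}{4}\Big(\frac1A+\frac1B-2a\Big).
\end{equation}
Compare this with $S=\infty$ at the same $a$. There $p$ and $q$ are independent within a class, so (\ref{harm}) is an equality. Moreover, $A\leqslant A^{(\infty)}$ and $B\leqslant B^{(\infty)}$ by (\ref{phi}). It is thus enough to show that $\rd(av^{(\infty)})/\rd a>0$.

Poisson summation gives $Z^{(\infty)}=\sqrt{\pi/a}\;\re^{t^2/4a}\sum_{k\in\mathbb Z}(-1)^k\re^{-\pi^2k^2/a+\ri\pi kt/a}$. With $\xi=\pi^2/(2a)$, Jacobi's product for $\vartheta_4$~\cite{WW} turns this into
\[
\frac{Z^{(\infty)}(t)}{Z^{(\infty)}(0)}=\re^{t^2/4a}\prod_{k\geqslant1}\Big[1+\frac{\sin^2(\pi t/2a)}{\sinh^2[(2k-1)\xi]}\Big],
\qquad\text{so}\qquad
av^{(\infty)}=\frac12+\sum_{k\geqslant1}\frac{\xi}{\sinh^2[(2k-1)\xi]} .
\]
For $l>0$, the logarithmic derivative of $\xi/\sinh^2l\xi$ is $1/\xi-2l\coth l\xi<0$. Since $\xi$ decreases with $a$, the claim follows.\eop

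Both properties fail for every integer $S\geqslant1$. In that case $v\to0$ exponentially as $\delta\to-\infty$, so $\chi\to0$ as $T\to0$ when $D<0$. Also $\kappa=\av{n^4}_0-3v^2\geqslant v-3v^2$ becomes positive.

The third property is used only for the nanowire with non-negative crystal fields.

\paragraph{Property C.} \emph{Let $\delta\geqslant0$, $t>0$, $\eta=tf'/f$ and $g=\delta\,\partial_\delta f/f$. Then}
\begin{equation}\label{C1}
\eta<1,\qquad \partial_\delta f\geqslant0,\qquad f'\geqslant v-f^2,\qquad 1-\eta\leqslant f^2/v .
\end{equation}
\emph{For $S=5/2$, in addition,}
\begin{equation}\label{C2}
g\leqslant1/2,\qquad 1-\eta>f^2/30 .
\end{equation}

\pf Put $r=|n|$. The field multiplies the weight of $r$ by $\cosh tr$, so $\av{n^2}_t\geqslant v$ and $f'\geqslant v-f^2$. By (\ref{A}), $f\leqslant vt$, and so $\eta\geqslant f'/v\geqslant1-f^2/v$. The mean of $n$ given $r$ is $r\tanh tr$, whence
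\begin{equation}\label{dd}
0\leqslant\partial_\delta f=\mathrm{Cov}_t(r\tanh tr,r^2)\leqslant(S^2-v)f .
\end{equation}

We next locate the zeros of $Z$ by a classical argument (see~\cite{Polya}). With $a_r=\re^{\delta r^2}$,
\[
Z(\ri\theta)\sin\tfrac\theta2=a_S\sin[(S+\tfrac12)\theta]-\sum_{r=1/2}^{S-1}(a_{r+1}-a_r)\sin[(r+\tfrac12)\theta] .
\]
The sum has modulus at most $a_S-a_{1/2}<a_S$. So the sign alternates at the $2S+1$ extrema of the first term in $(0,2\pi)$, which gives $2S$ zeros $\theta_k$. These exhaust the roots of $\re^{St}Z$, a polynomial of degree $2S$ in $\re^t$. Hence $Z\propto\prod_k(\cosh t-\cos\theta_k)^{1/2}$ for real $t$, and
\begin{equation}\label{LY}
f=\sum_{k=1}^{2S}b_k,\qquad b_k=\frac{\sinh t}{2(\cosh t-\cos\theta_k)},\qquad f'=f\coth t-2\sum_kb_k^2 .
\end{equation}
As $b_k\geqslant\frac12\tanh(t/2)$, we get $\eta\leqslant t/\sinh t<1$. This proves (\ref{C1}).

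Now let $S=5/2$. By (\ref{dd}),
\[
g\leqslant\frac{4\delta\re^{-4\delta}+6\delta\re^{-6\delta}}{1+\re^{-4\delta}+\re^{-6\delta}}\leqslant\frac12 ,
\]
because $(z-\frac12)\re^{-z}\leqslant\re^{-3/2}<\frac14$ for all $z$. At $\delta=0$, the variable $5/2-n$ is a truncated geometric variable, with mean at most $1/(\re^t-1)$. Using $\partial_\delta f\geqslant0$, and then $\sum_kb_k^2\geqslant f^2/5$ in (\ref{LY}), we obtain
\begin{equation}\label{two}
f\geqslant\frac52-\frac1{\re^t-1},\qquad 1-\eta\geqslant\frac25\,tf-(t\coth t-1).
\end{equation}
For $t\geqslant1$, these bounds give
\[
1-\eta\geqslant1-\frac{2t}{5(\re^t-1)}-\frac{2t}{\re^{2t}-1}>0.45>\frac{5}{24}\geqslant\frac{f^2}{30},
\]
since both fractions decrease with $t$. For $t\leqslant1$, the ratio $f/t$ decreases because $\eta<1$, so $f\geqslant tf(1,\delta)>1.9\,t$. Also $f\leqslant vt\leqslant25t/4$ and $t\coth t-1\leqslant t^2/3$. Then (\ref{two}) gives
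\[
1-\eta-\frac{f^2}{30}\geqslant\Big(\frac25-\frac5{24}\Big)tf-\frac{t^2}3\geqslant\Big(\frac{23\times1.9}{120}-\frac13\Big)t^2>0 .
\]
This proves (\ref{C2}).\eop

\section{The behavior of the magnetizations and the phase diagrams}

We first treat the general model (\ref{H}), and then turn to the phase diagrams of the nanowire with the external field off and on.

\subsection{Thermal behavior of the magnetizations and the absence of hysteresis above $T_c$}

\paragraph{Result 1.} \emph{Let all spins be half-integer, with arbitrary crystal fields. There is exactly one temperature $T_c>0$ at which the lowest eigenvalue of}
\[
\Gamma(T)=\mathrm{diag}\,[\nu_i/\chi_i(T)]-\mathcal J
\]
\emph{vanishes, and the following holds.}
\begin{itemize}
\item[(a)] \emph{For $T\geqslant T_c$ and any fields $h_i$, the mean-field equations have exactly one solution. It is analytic for $T>T_c$, and it is $m=0$ in zero field.}
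\item[(b)] \emph{For $T<T_c$ and zero field, every equilibrium state has $m\neq0$. Near $T_c$ it satisfies}
\begin{equation}\label{half}
c_1(T_c-T)^{1/2}\leqslant|m|\leqslant c_2(T_c-T)^{1/2},
\end{equation}
\emph{with $c_1,c_2>0$. The upper bound holds for metastable and unstable solutions too.}
\end{itemize}

\pf By property B and $1/4\leqslant v\leqslant S^2$, each $1/\chi_i$ rises from $0$ to $\infty$ with positive derivative. So the lowest eigenvalue $-\gamma(T)$ of $\Gamma$ rises strictly from a negative value to $+\infty$. This defines $T_c$. Just below $T_c$, $\gamma$ lies between two positive multiples of $T_c-T$.

Put $\psi_i(m_i)=w_i(m_i)-w_i(0)-m_i^2/(2\chi_i)$, so that
\begin{equation}\label{split}
\Phi(m)-\Phi(0)=\tfrac12\,m\cdot\Gamma m+\sum_i\nu_i[\psi_i(m_i)-h_im_i] .
\end{equation}
By property A,
\begin{equation}\label{psi}
\psi_i''=T\Big(\frac1{f_i'}-\frac1{v_i}\Big)>0\quad(m_i\neq0),\qquad \psi_i''=\frac{T|\kappa_i|}{2v_i^4}\,m_i^2+O(m_i^4).
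\end{equation}
Thus $\psi_i$ is non-negative and strictly convex. For $T\geqslant T_c$, $\Gamma$ is positive semidefinite, so $\Phi$ is strictly convex and has one stationary point. For $T>T_c$ the Hessian is positive definite, and the implicit function theorem gives analyticity. This proves (a).

Let $T<T_c$ and $h_i=0$. Since $\gamma>0$, the point $m=0$ is not a minimum. By (\ref{psi}), $m_i\psi_i'\geqslant c\,m_i^4$ for small $m_i$, with $c>0$ uniform near $T_c$. As $\psi_i'$ increases and $m_i$ is bounded, this holds for all $m_i$ with a smaller $c$. Any solution therefore satisfies
\[
0=m\cdot\nabla\Phi\geqslant-\gamma|m|^2+c'|m|^4
\]
with $c'>0$, which is the upper bound.

For the lower bound, let $u$ be a unit eigenvector of $\Gamma$ for $-\gamma$. For small $\epsilon$, one has $\Phi(\epsilon u)-\Phi(0)\leqslant-\gamma\epsilon^2/2+C\epsilon^4$. The choice $\epsilon^2=\gamma/(4C)$ gives $\min\Phi-\Phi(0)\leqslant-\gamma^2/(16C)$. On the other hand, $\Phi(m)-\Phi(0)\geqslant-\gamma|m|^2/2$ by (\ref{split}). So an equilibrium state has $|m|^2\geqslant\gamma/(8C)$.\eop

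In zero field, the boundary of the paramagnetic phase thus has no first-order portion, no tricritical point and no reentrance. There is also no hysteresis loop at any $T\geqslant T_c$. For the nanowire, with any real $D_c$ and $D_s$, $T_c$ is the largest root of
\begin{equation}\label{Tc}
(T-2J_cv_c)(T-4J_sv_s)=6J^2v_cv_s,
\end{equation}
where
\[
v_c=\frac{25+9\re^{-4\beta D_c}+\re^{-6\beta D_c}}{4(1+\re^{-4\beta D_c}+\re^{-6\beta D_c})},\qquad v_s=\frac54+\tanh\beta D_s .
\]

Properties A and B also give information without any approximation.

\paragraph{Result 2.} \emph{Consider (\ref{H}) on an infinite connected lattice, with periodic half-integer spins, periodic crystal fields and periodic finite-range couplings. Let $T^*$ be the temperature of result 1 for the couplings $|J_{ij}|$, with one sublattice for each site of the unit cell. For $T>T^*$ and any fields, the exact model has a unique Gibbs state. In particular, it has no spontaneous magnetization.}

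\pf We follow Dobrushin's method~\cite{Dobrushin}, with property A supplying the coefficients. By the Perron--Frobenius theorem, there is a positive periodic vector $u$ with $\chi_i(T^*)\sum_j|J_{ij}|u_j=u_i$. By property B, $\alpha=\max_i\chi_i(T)/\chi_i(T^*)<1$.

Take two boundary conditions outside a finite set $\Lambda$. Update both systems by the heat-bath rule at the same random site, inverting the two distribution functions at the same uniform random number. A stationary law of this joint chain has the two Gibbs measures as marginals. Let $d_i$ be the mean of $|S_i-\tilde S_i|$ in this law.

Single-spin laws are stochastically ordered by their local fields $\lambda,\tilde\lambda$. So after an update at $i$, the conditional mean of $|S_i-\tilde S_i|$ equals $|f_i(\beta\lambda)-f_i(\beta\tilde\lambda)|$, which is at most $\chi_i|\lambda-\tilde\lambda|$ by (\ref{A}). Stationarity gives $d_i\leqslant\chi_i\sum_j|J_{ij}|d_j$ in $\Lambda$. Hence $d_i/u_i\leqslant\alpha\max_jd_j/u_j$, with $j$ running over the neighbors of $i$.

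By iteration, $d_i\leqslant C\alpha^{\ell}$, where $\ell$ is the graph distance from $i$ to the outside of $\Lambda$. Since $d_i$ bounds the probability that $S_i\neq\tilde S_i$, the influence of the boundary on any finite set vanishes as $\Lambda$ grows.\eop

\subsection{The phase diagram of the nanowire with $h=0$}

A compensation temperature is a $T<T_c$ at which the equilibrium moment $M$ vanishes. Put
\begin{equation}
K_c=2J_c+J,\qquad K_s=4J_s+6J,
\end{equation}
and define $T_1$ and $T_2$ by $K_c\chi_c(T_1)=1$ and $K_s\chi_s(T_2)=1$. Each is unique by property B.

\paragraph{Result 3.} \emph{Let $h=0$ and $D_c,D_s\geqslant0$.}
\begin{itemize}
\item[(a)] \emph{For $0<T<T_c$ there are exactly two equilibrium states, $(M_c,M_s)=\pm(x,-y)$ with $x,y>0$. They have positive definite Hessians and are analytic in $T$. Thus $T_c$ is the only transition.}
\item[(b)] \emph{A compensation temperature exists if and only if $T_1>T_2$. It is then unique, $\rd M/\rd T\neq0$ there, and}
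\begin{equation}\label{window}
0.95\,T_2<\Tk<T_2 .
\end{equation}
\end{itemize}

\pf (a) An equilibrium state has $M_cM_s\leqslant0$, since otherwise reversing $M_s$ lowers $\Phi$. If one component vanishes, so does the other by (\ref{mf}), and result 1 excludes this. Up to an overall sign, the state is therefore $(x,-y)$ with $x,y>0$ and
\begin{equation}\label{xy}
x=f_c[\beta(2J_cx+6Jy)],\qquad y=f_s[\beta(4J_sy+Jx)] .
\end{equation}
Suppose that $(x,y)$ and $(\tilde x,\tilde y)$ are distinct positive solutions, labelled so that $k=\max(x/\tilde x,y/\tilde y)>1$. The function $f$ increases, and $f(kt)<kf(t)$ because $\eta<1$. Then (\ref{xy}) gives $x<k\tilde x$ and $y<k\tilde y$, a contradiction.

In the variables $(x,y)$, the Hessian has the negative off-diagonal element $-6J$. It maps $(x,y)$ to $(xw_c''-w_c',\,6yw_s''-6w_s')$, with the derivatives taken at $x$ and $y$. This vector is positive, because $mw''/w'=1/\eta>1$. The lowest eigenvector is positive as well, so taking the scalar product shows that the lowest eigenvalue is positive. Analyticity follows.

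(b) When $x=6y$, equations (\ref{xy}) separate into
\begin{equation}\label{dec}
x=f_c(\beta K_cx,\beta D_c),\qquad y=f_s(\beta K_sy,\beta D_s).
\end{equation}
The ratio $f/t$ falls strictly from $v$ to $0$. So these equations have unique positive solutions $X$ and $Y$ exactly when $T<T_1$ and $T<T_2$, respectively. They vanish as $T$ approaches these thresholds, and tend to $5/2$ and $3/2$ as $T\to0$.

Conversely, if $X=6Y>0$, then $(X,Y)$ solves (\ref{xy}). In that case $T<T_c$ by result 1, and the solution is the equilibrium one by (a). The compensation points are thus the solutions of $R(\beta):=6Y/X=1$ with $T<\min(T_1,T_2)$.

Logarithmic differentiation of (\ref{dec}) gives $1+\rd\ln m/\rd\ln\beta=(1+g)/(1-\eta)$ for $m=X,Y$. By property C and $v_s\geqslant5/4$,
\begin{equation}\label{slopes}
1+\frac{\rd\ln X}{\rd\ln\beta}<\frac{45}{X^2},\qquad
1+\frac{\rd\ln Y}{\rd\ln\beta}\geqslant\frac{v_s}{Y^2}\geqslant\frac{45}{(6Y)^2}.
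\end{equation}
Hence $\rd R/\rd\beta>0$ wherever $R=1$. There is at most one such point, and $R<1$ at all smaller $\beta$. Also $R\to18/5$ as $\beta\to\infty$. Three cases remain.
\begin{itemize}
\item If $T_1>T_2$, then $R\to0$ at the threshold, and there is one solution.
\item If $T_1<T_2$, then $R\to\infty$ at the threshold, and there is none.
\item If $T_1=T_2$, a solution would be a simple root and would survive a small increase of $J_s$. That increase makes $T_1<T_2$, so again there is none.
\end{itemize}

To find $\rd M/\rd T$, put $F_c(m)=w_c(m)-K_cm^2/2$ and $F_s(m)=w_s(m)-K_sm^2/2$. Equations (\ref{mf}) read $F_c'(M_c)=F_s'(M_s)=-JM$, while $F_c'(X)=F_s'(-Y)=0$. At $\Tk$ the two solutions coincide, and $F''=K(1/\eta-1)>0$ for both core and shell. Differentiating in $T$ and subtracting gives
\begin{equation}\label{dM}
\Big(1+\frac J{F_c''}+\frac{6J}{F_s''}\Big)\frac{\rd M}{\rd T}=\frac{\rd(X-6Y)}{\rd T}>0 .
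\end{equation}

Finally, at $\Tk$ one has $Y=X/6<5/12$, so $z^2:=Y^2/v_s<5/36$. Integrating $f_s'\geqslant v_s-f_s^2$ at fixed $\delta$ gives
\[
\beta K_sY\leqslant\int_0^Y\frac{\rd m}{v_s-m^2}\leqslant\frac Y{v_s}\Big[1+\frac{z^2}3+\frac{z^4}{5(1-z^2)}\Big]<\frac{20}{19}\,\frac Y{v_s}.
\]
Therefore $\Tk>0.95K_sv_s(D_s/\Tk)\geqslant0.95K_sv_s(D_s/T_2)=0.95\,T_2$.\eop

For $D_c=D_s=0$, the condition for compensation is simply
\begin{equation}
14J_c>12J_s+11|J_{cs}| .
\end{equation}
The main parameter set of~\cite{KYA} is $J=1$, $J_c=2$, $J_s=0.5$, $D_c=D_s=1$. There $T_1\geqslant175/12$, while $T_2=10+8\tanh(1/T_2)$ lies between $10.74$ and $10.75$. Hence there is exactly one compensation point, and $10.2<\Tk<10.75$.

\subsection{The phase diagram of the nanowire with $h\neq0$}

We call $(h,T)$ a \emph{critical point} if some equilibrium state has a singular Hessian. Near any other point, the equilibrium states lie on finitely many separate analytic branches, and the only possible transition is a jump between them. Every second-order transition therefore occurs at a critical point.

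\paragraph{Result 4.} \emph{Let $h\neq0$. In (a)--(c), $D_c$ and $D_s$ are arbitrary.}
\begin{itemize}
\item[(a)] \emph{Every equilibrium state has $hM>0$, so there is no equilibrium compensation point.}
\item[(b)] \emph{There is no transition of any order at $T\geqslant T_c$, with $T_c$ given by (\ref{Tc}).}
\item[(c)] \emph{For fixed $D_c,D_s$ and almost all $(J_c,J_s,J)$, the critical points with $h\neq0$ form an at most countable set. In particular, there is no second-order line.}
\item[(d)] \emph{If $D_c,D_s\geqslant0$ and $T_1>T_2$, then for small $|h|$ there is a first-order line $T_t(h)=\Tk+O(h^2)$. It is analytic and even in $h$, and both $M_c$ and $M_s$ change sign across it.}
\end{itemize}

\pf (a) At a global minimum $m$, one has $0\leqslant\Phi(-m)-\Phi(m)=2hM$. If equality held, both $m$ and $-m$ would solve (\ref{mf}). Adding the two equations would give $h=0$.

(b) By result 1 the solution is unique, and it is non-zero because $h\neq0$. Its Hessian is $\Gamma+\mathrm{diag}(\psi_c'',6\psi_s'')$. This is positive definite even at $T_c$, since the null vector of $\Gamma$ has two non-zero components and at least one $\psi''$ is positive.

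(c) Since $J\neq0$, a null vector of the Hessian can be written as $(1,\rho)$ with $\rho\neq0$. This means that
\begin{equation}\label{null}
2J_c=w_c''+6J\rho,\qquad 4J_s=w_s''+J/\rho .
\end{equation}
At a minimum, the third derivative along this vector vanishes. Together with (\ref{mf}), after eliminating $h$, $J_c$ and $J_s$, this gives
\begin{equation}\label{VU}
V:=w_c'''+6\rho^3w_s'''=0,\qquad U+J(M_s-\rho M_c)(6+1/\rho)=0,
\end{equation}
where $U=(w_c'-M_cw_c'')-(w_s'-M_sw_s'')$.

If the coefficient of $J$ is non-zero, then $J$, $J_c$, $J_s$ and $h$ are smooth functions of the four variables $(M_c,M_s,T,\rho)$, which obey $V=0$. Otherwise $\rho=-1/6$ or $M_s=\rho M_c$, and in the latter case $M_c\neq0$ because $h\neq0$. Then $\rho$, $J_c$, $J_s$ and $h$ are smooth functions of the four variables $(M_c,M_s,T,J)$, which obey $U=0$.

The functions $U$ and $V$ are real-analytic, and by (\ref{psi}) they do not vanish identically. Each zero of such a function is a regular zero of the function itself or of one of its partial derivatives. So all critical points are parametrized by subsets of countably many three-dimensional manifolds, each mapped smoothly to the space of $(J_c,J_s,J)$. By Sard's theorem, almost every triple is a regular value of all these maps. Its preimages are then discrete, and hence countable.

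(d) At $(h,T)=(0,\Tk)$ there are exactly two global minima, both non-degenerate by result 3. Near this point, every global minimum lies on one of their analytic continuations $m^+(h,T)$ and $m^-(h,T)=-m^+(-h,T)$. Let $G(h,T)$ be the free energy of $m^+$, so that $m^-$ has free energy $G(-h,T)$. The function
\[
\Delta(h,T)=\frac{G(-h,T)-G(h,T)}{2h}
\]
is analytic and even in $h$, and $\Delta(0,T)$ is the zero-field moment $M$ of $m^+$. By (\ref{dM}), it has a simple zero at $\Tk$. The implicit function theorem gives a unique even analytic curve $T_t(h)$ on which $\Delta$ changes sign. There the equilibrium state jumps between $m^+$ and $m^-$, which are close to $\pm(X,-Y)$.\eop

\section{Summary, conclusions and comparisons}

The susceptibility of a half-integer BC spin has been shown to be largest in zero field, where it also decreases with temperature, whatever the crystal field. As a result, every half-integer mixture has a single zero-field order--disorder transition in the MFA, and it is of second order with exponent $1/2$. This proves the behavior found for the uniform ferromagnet in~\cite{Plascak} and for two sublattices in~\cite{Wei}. It extends that behavior to any number of spin species, to site-dependent crystal fields and to frustrated couplings. The sign of the quartic Landau coefficient alone would not suffice, because it cannot exclude a distant minimum. That is the role of the global inequality in (\ref{A}).

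The three conclusions of~\cite{KYA} compare with ours as follows.
\begin{enumerate}
\item The statement that only second-order transitions occur for $h=0$ and $D_c,D_s\geqslant0$ is now proved for all $J_c,J_s\geqslant0$ and $J_{cs}<0$. For the order--disorder transition, the restriction on the crystal fields is removed.
\item First-order transitions for $h\neq0$ are confirmed. A second-order line is impossible at or above the zero-field $T_c$, and for almost all couplings it is absent altogether.
\item Compensation for all $h$ does not occur in equilibrium. The $(h,T)$ diagram of~\cite{KYA} lacks the symmetry $h\to-h$ of an equilibrium diagram, and its compensation points at $h\neq0$ can only belong to non-equilibrium branches.
\end{enumerate}

Inferring compensation from the signs of $M$ near $T=0$ and near $T_c$ goes back to N\'eel~\cite{Neel}. Result 3 adds necessity, uniqueness and the bounds (\ref{window}). Since $T_2$ involves neither $J_c$ nor $D_c$, these bounds explain why the $\Tk$-line of~\cite{KYA} is almost flat in $J_c$, but rises with $J_s$ and $D_s$. First-order lines starting from a compensation point are familiar from the phenomenological theory of anisotropic ferrimagnets~\cite{Zvezdin}, and result 4(d) establishes one for this model.

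The limits of these results should be kept in mind. Results 1, 3 and 4 concern the MFA, and only result 2 concerns the exact model. An isolated wire has a finite positive transfer matrix, and hence no true transition at $T>0$. For negative crystal fields, first-order transitions between ordered phases can occur below $T_c$~\cite{Plascak}. We have not classified them, nor the compensation points in that region.

\end{document}
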